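\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\eps}{\varepsilon}

\title{How fast can Maker build an $H$-factor?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of rounds Maker needs to claim an $H$-factor of $K_n$, where $H$ is an arbitrary graph containing a cycle. In the $(1:b)$ Maker-Breaker game this number is $\Theta(b^{m_2(H)-1}n)$ for all $b\le n^{\eps}$, where $m_2(H)$ is the maximum $2$-density of $H$. In the unbiased game it is $(\gamma+o(1))n$, where $\gamma$ equals $2^{m_2(H)}$ up to a factor polynomial in $v(H)$. In particular, a $K_q$-factor takes $2^{q/2+O(\log q)}n$ rounds. We also give bounds for all $(a:b)$ games, and show that for every $a\ge2$ the $(a:a)$ game can be shorter than the unbiased game by an arbitrarily large factor. These results address two questions of Clemens and Mikala\v{c}ki.
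\end{abstract}

\section{Introduction}

Let $X$ be a finite set, let $\F\subseteq 2^X$ and let $a,b\in\N$. The $(a:b)$ \emph{Maker-Breaker game} $(X,\F)$ is played in rounds. In each round Breaker claims $b$ free elements of the \emph{board} $X$, and then Maker claims $a$ free elements. Maker wins as soon as she owns a member of $\F$, and Breaker wins if this never happens. The game is \emph{fair} if $a=b$, and \emph{unbiased} if $a=b=1$. We play on the edge set of $K_n$, and refer to \cite{Beckbook,HKSSBook} for background.

When Maker wins a game, the next question is how many rounds she needs. This is well understood for sparse spanning structures. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS09} showed that in the unbiased game she can build a perfect matching or a Hamilton cycle while wasting at most two moves. Fast strategies in $(1:b)$ games were found for spanning trees in~\cite{FHK}, and for perfect matchings and Hamilton cycles in~\cite{MS}. Clemens and Mikala\v{c}ki~\cite{CM} determined the duration of all fair games for perfect matchings, Hamilton cycles and path factors, and up to one round for star factors. In all these games, when the biases are constant, almost every edge that Maker claims is used in her final structure.

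An \emph{$H$-factor} is a spanning collection of vertex-disjoint copies of a graph $H$. For $v(H)\mid n$, let $\tau_{H,n}(a:b)$ be the least number of rounds within which Maker can claim an $H$-factor in the $(a:b)$ game on $K_n$, or $\infty$ if she cannot. Clemens and Mikala\v{c}ki~\cite{CM} asked for a description of the duration of the fair $H$-factor game when $H$ is not a forest, and noted that little is known even in the unbiased case. They also asked whether there is a family of spanning subgraphs for which the $(a:a)$ game is not asymptotically $a$ times shorter than the unbiased game.

The answers involve the maximum $1$-density and the maximum $2$-density of $H$,
\[
m_1(H)=\max_{F\subseteq H,\ v(F)\ge2}\frac{e(F)}{v(F)-1},\qquad
m_2(H)=\max_{F\subseteq H,\ v(F)\ge3}\frac{e(F)-1}{v(F)-2}.
\]
If $H$ contains a cycle, then $1<m_1(H)\le m_2(H)\le m_1(H)+1/2$ (see Section~\ref{basic}).

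Much is known about who wins. Bednarska and \L uczak~\cite{BL} proved that the largest $b$ for which Maker can claim a copy of $H$ in the $(1:b)$ game has order $n^{1/m_2(H)}$. Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{ABKNP} showed that she can claim any spanning graph of bounded degree against a polynomial bias, and Liebenau and Nenadov~\cite{LN} found the order of the threshold bias for $K_q$-factors with $q\ge4$.

Less is known about speed. Feldheim and Krivelevich~\cite{FK} proved that in the unbiased game, on a sufficiently large board, Maker can claim a $d$-degenerate graph $G$ within $d^{11}2^{2d+7}v(G)$ rounds. A single $K_q$ takes at least $2^{q/2}$ rounds (Beck~\cite{Beckbook}) and at most $q^{O(1)}2^{2q/3}$ rounds (Gebauer~\cite{Ge}). A lower bound for one copy does not give a lower bound on the cost per copy when many copies are built together. The cost of factors has been studied in two other models: in Waiter-Client games by Dvo\v{r}\'ak~\cite{Dv}, and in the budget-constrained random graph process, where the maximum $1$-density also appears, by Espuny D\'iaz, Garbe, Naia and Smith~\cite{EGNS}.

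Our first theorem gives the order of the duration of the $(1:b)$ game for every $H$ that is not a forest.

\begin{theorem}\label{biased}
Let $H$ be a graph containing a cycle. There are $c,C,\eps>0$ such that for every large enough $n$ with $v(H)\mid n$, and every $1\le b\le n^{\eps}$,
\[
c\,b^{m_2(H)-1}n\le \tau_{H,n}(1:b)\le C\,b^{m_2(H)-1}n .
\]
\end{theorem}

For example, a $K_q$-factor takes $\Theta(b^{(q-1)/2}n)$ rounds, and a factor of cycles of length $q$ takes $\Theta(b^{1/(q-2)}n)$ rounds. If Maker only has to cover a constant fraction of the vertices, the same formula holds up to the order of the Bednarska-\L uczak threshold. At that point $b^{m_2(H)-1}n$ has the order $n^2/b$ of the number of rounds that exhaust the board.

\begin{theorem}\label{whole}
Let $H$ be a graph on $h$ vertices containing a cycle. There are $c,C,\eps>0$ such that the following holds for every large enough $n$ and every $1\le b\le\eps n^{1/m_2(H)}$. The least number of rounds within which Maker can claim at least $n/(16h^3)$ vertex-disjoint copies of $H$ in the $(1:b)$ game on $K_n$ lies between $c\,b^{m_2(H)-1}n$ and $C\,b^{m_2(H)-1}n$.
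\end{theorem}

Next we fix the biases and ask how the duration depends on $H$.

\begin{theorem}\label{general}
Let $H$ be a graph on $h$ vertices containing a cycle, and let $a,b\in\N$. Then $\tau_{H,n}(a:b)/n$ converges to a limit $\gamma_H(a:b)$ as $n\to\infty$ along the multiples of $h$, and
\[
\frac{1}{64ah}\,(b+1)^{m_1(H)/a-1}\le\gamma_H(a:b)\le 401\,h^9\Big(1+\frac ba\Big)^{m_2(H)} .
\]
If $a=1$, the upper bound holds with $m_2(H)-1$ in place of $m_2(H)$.
\end{theorem}

For $a=1$ the two bounds differ by a factor $O(h^{10}\sqrt{b})$. In the unbiased case we obtain the following.

\begin{corollary}\label{unbiased}
For every graph $H$ on $h$ vertices containing a cycle,
\[
\frac{2^{m_1(H)}}{128h}\le\gamma_H(1:1)\le401\,h^9\,2^{m_1(H)} .
\]
In particular, $\gamma_{K_q}(1:1)=2^{q/2+O(\log q)}$.
\end{corollary}

The cost per clique is thus exponentially smaller than what repeated use of Gebauer's strategy gives. Finally, in every fair game the exponential rate in the lower bound of Theorem~\ref{general} is attained by complete bipartite graphs.

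\begin{theorem}\label{fair}
Let $a\ge1$, $d\ge2$ and $H=K_{d,d^2}$. Then
\[
\frac{(a+1)^{d/a-2}}{128\,ad^2}\le\gamma_H(a:a)\le(a+1)^{d/a+1}.
\]
Hence for every fixed $a\ge2$ the ratio $\gamma_H(1:1)/\gamma_H(a:a)$ grows exponentially with $d$.
\end{theorem}

This answers the second question of Clemens and Mikala\v{c}ki in the affirmative.

\medskip
\textbf{Methods.} For the upper bounds we fix Breaker's strategy and let Maker play at random, as in~\cite{BL}. Her moves are not uniform, however. We choose their distribution so that every edge, given that it is claimed in the current round, becomes hers with probability exactly $a/(a+b)$. Copies of $H$ then behave as in a random graph, except for those that meet two edges of the same round, and we control these by a second moment. The idea of controlling this error by a second potential comes from Beck's work on the clique game~\cite{Beckbook}.

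For the lower bounds, the difficulty is that $n$ may be arbitrarily large compared with $b$, so Breaker cannot prevent copies of $H$. Instead he keeps track only of structures that Maker has already connected, and gives up a small set of vertices that meets every copy she builds.

\medskip
\textbf{Notation and terminology.} From now on $H$ is a graph on $h$ vertices that contains a cycle. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $G[S]$ for the subgraph induced by $S$. Edges are regarded as two-element sets of vertices. A set of vertices is \emph{clean} if all edges inside it are free. Claiming one edge of a move is called a \emph{step}. Given $H$, $a$ and $b$, a triple $(N,T,t)$ of positive integers is \emph{achievable} if in the $(a:b)$ game on $K_N$ Maker, moving first, can claim $t$ vertex-disjoint copies of $H$ within $T$ moves.

\medskip
Section~\ref{basic} collects some tools. In Section~\ref{pack} Maker builds many disjoint copies of $H$, and in Section~\ref{factor} she turns such a strategy into one for a factor. Theorems~\ref{biased} and~\ref{whole} are proved in Section~\ref{oneb}, Theorem~\ref{general} in Section~\ref{ab}, and Theorem~\ref{fair} in Section~\ref{aa}.

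\section{Preliminaries}\label{basic}

A graph with $v\ge3$ vertices and $e$ edges, with $d=e/(v-1)$, satisfies $(e-1)/(v-2)=d+(d-1)/(v-2)$ and $d\le v/2$. This gives $1<m_1(H)\le m_2(H)\le m_1(H)+1/2$. We also use that
\begin{equation}\label{density}
e(J)\le1+m_2(H)\,(v(J)-2)\qquad\text{for every }J\subseteq H\text{ with }v(J)\ge2 .
\end{equation}

We adopt two standard conventions. If Maker plays on a part of the board and Breaker claims fewer edges there than he may, she credits him with arbitrary further free edges of that part. If she follows a strategy that needs only one edge per move, she chooses her other edges arbitrarily and credits them to Breaker.

\begin{theorem}[Liebenau and Nenadov~\cite{LN}]\label{LNthm}
For every $q\ge4$ there is $c_q>0$ such that, if $q\mid N$ and $b<c_qN^{2/(q+2)}$, then Maker, moving first, can claim a $K_q$-factor in the $(1:b)$ game on $K_N$.
\end{theorem}

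If $2b<c_qN^{2/(q+2)}$, she also wins when Breaker starts. She relabels the vertices so that her first edge is free, and counts his initial edges as part of his first reply.

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HSz}]\label{HSthm}
A graph with maximum degree less than $k$, whose number of vertices is divisible by $k$, can be partitioned into $k$ independent sets of equal size.
\end{theorem}

The next lemma is the usual box game argument of Chv\'atal and Erd\H os~\cite{CE}.

\begin{lemma}\label{box}
Each of $n$ items has a weight, which starts at $0$ and never decreases. From time to time an item of maximum weight among the remaining ones is removed; other items may be discarded at any time. Suppose that the total weight grows by at most $q$ before the first removal, between any two consecutive removals, and after the last one. Then no remaining item ever has weight more than $q(1+\ln n)$.
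\end{lemma}

\begin{proof}
Let $x_s$ be an item that remains after the removal of $x_1,\dots,x_{s-1}$. Consider the average weight of those among $x_1,\dots,x_s$ that have not yet been removed. A removal does not increase this average, and while $j$ of them are left it grows by at most $q/j$. So the weight of $x_s$ is at most $\sum_{j\le s}q/j$.
\end{proof}

The last lemma provides Maker's random moves.

\begin{lemma}\label{coin}
Fix a strategy of Breaker in an $(a:b)$ game, and a position with at least $a+b$ free elements in which Maker is to move. There is a probability distribution on her moves $E$ such that, if $B$ is Breaker's reply to $E$, then $b\,\Prob(x\in E)=a\,\Prob(x\in B)$ for every element $x$.
\end{lemma}

\begin{proof}
We have to show that $0$ lies in the convex hull of the vectors $\xi_E=\frac ba\one_E-\one_B$. If it does not, there is a real function $c$ on the free elements with $\langle c,\xi_E\rangle<0$ for all $E$. But if $E$ consists of $a$ free elements with the largest values of $c$, then $\frac ba\sum_{x\in E}c(x)\ge b\min_{x\in E}c(x)\ge\sum_{x\in B}c(x)$, a contradiction.
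\end{proof}

\section{Packing game}\label{pack}

All upper bounds in Theorems~\ref{biased}--\ref{general} come from the following statement.

\begin{proposition}\label{packing}
Let $a,b,k\in\N$, and put $r=a+b$, $p=a/r$, $\ell=e(H)$ and $m=m_2(H)$. Let $\kappa=1$ if $a=1$, and $\kappa=1/p$ otherwise. Let $N=r\lceil800\kappa\ell^3p^{1-m}\rceil$. Then the triple $(khN,T,t)$ is achievable, where
\[
T=\frac{k\ell N^2}{r}\qquad\text{and}\qquad t=\Big\lceil\frac{kN}{8h^2}\Big\rceil .
\]
\end{proposition}

Since $\ell\le h^2/2$, this triple satisfies
\begin{equation}\label{ratio}
\frac{T}{th}\le\frac{8h\ell N}{r}\le401\,h^9\kappa\,p^{1-m}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{packing}]
Put $\theta=p^{-m}/N$, so that
\begin{equation}\label{theta}
\theta\le\frac1{800a\kappa\ell^3}.
\end{equation}

\textbf{The board.} Replace each vertex of $H$ by a \emph{part} of $N$ vertices and each edge by a complete bipartite graph. Maker plays on the edge set $X$ of $k$ disjoint copies of this blow-up. In this proof a round consists of a move of Maker followed by a move of Breaker. As $|X|=rT$, the board is exhausted after exactly $T$ rounds.

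A \emph{tuple} is a nonempty set $\psi$ of vertices in one blow-up with at most one vertex in each part. We write $I(\psi)$ for the set of edges of $X$ inside $\psi$. A \emph{transversal} is a tuple with $h$ vertices; it spans a copy of $H$. The letters $\phi,\phi'$ always denote transversals.

\medskip
\textbf{Maker's strategy.} The game is finite and has perfect information. So it suffices to fix a strategy of Breaker and show that some play against it gives Maker $t$ disjoint copies of $H$. In every round Maker chooses her move at random as in Lemma~\ref{coin}.

Let $E_i$ and $B_i$ be the two moves of round $i$, and let $R_i=E_i\cup B_i$. Write $\E_i$ and $\Prob_i$ for expectation and probability given the first $i-1$ rounds. Define
\[
\xi_i=(p^{-1}-1)\one_{E_i}-\one_{B_i},\qquad\eta_i=p^{-1}\one_{E_i}+\one_{B_i},
\]
and extend both functions additively to sets of edges. Then $|\xi_i|\le\eta_i$ and $\eta_i(X)\le2r$. By Lemma~\ref{coin} we have $\Prob_i(x\in E_i)=p\,\Prob_i(x\in R_i)$, and therefore
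\begin{equation}\label{mean}
\E_i\xi_i(x)=0,\qquad\E_i\eta_i(x)\le2\,\Prob_i(x\in R_i)\qquad\text{for all }x\in X.
\end{equation}

We say that $\phi$ is \emph{spoiled} in round $i$ if $|I(\phi)\cap R_i|\ge2$. Let
\[
\pi_i(\phi)=\sum_{\{x,y\}\subseteq I(\phi)}\eta_i(x)\eta_i(y),\qquad\rho_i(\phi)=\E_i\pi_i(\phi),
\]
where the sum runs over unordered pairs of distinct edges. Since $\eta_i\ge1$ on $R_i$,
\begin{equation}\label{spoiled}
\pi_i(\phi)\ge1\quad\text{and}\quad\eta_i(I(\phi))\le2\pi_i(\phi)\qquad\text{if $\phi$ is spoiled in round $i$.}
\end{equation}
Put $g_i(\phi)=0$ if $\phi$ is spoiled in round $i$, and $g_i(\phi)=1+\xi_i(I(\phi))$ otherwise. Define nonnegative weights by
\[
w_0(\phi)=N^{-h},\qquad u_i(\phi)=\frac{w_{i-1}(\phi)}{1+2\rho_i(\phi)},\qquad w_i(\phi)=u_i(\phi)g_i(\phi).
\]
A single edge of Breaker in $I(\phi)$ makes the weight zero. So if $w_T(\phi)>0$, then Maker owns all of $I(\phi)$.

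For a tuple $\psi$, let $f_i(\psi)$ be the number of edges of $I(\psi)$ that are free after round $i$, and put
\[
Z_i(\psi)=\sum_{\phi\supseteq\psi}u_i(\phi),\qquad
G_i(\psi)=p^{-f_{i-1}(\psi)}Z_i(\psi)^2,\qquad
Y_i(\psi)=p^{-f_i(\psi)}\Big(\sum_{\phi\supseteq\psi}w_i(\phi)\Big)^2 .
\]
Note that $u_i$, $Z_i$ and $G_i$ are determined by the first $i-1$ rounds. Let $i(x)$ be the round in which the edge $x$ is claimed. Let $\Gamma(\psi)$ be the maximum of $\E Y_T(\psi)$ and of the numbers $\E G_{i(x)}(\psi)$ with $x\in I(\psi)$. For a vertex set that is not a tuple we set $Z_i=G_i=\Gamma=0$. By \eqref{mean},
\begin{equation}\label{stopped}
\E\sum_{i=1}^T\eta_i(x)G_i(\psi)\le2\,\E G_{i(x)}(\psi)\le2\Gamma(\psi)\qquad\text{for every }x\in I(\psi).
\end{equation}

\begin{claim}\label{recursion}
Every tuple $\psi$ satisfies
\[
\Gamma(\psi)\le p^{-|I(\psi)|}N^{-2|\psi|}+4a\sum_{y\in X\setminus I(\psi)}\Gamma(\psi\cup y).
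\]
\end{claim}

\begin{proof}
Fix a round $i$, and omit the index $i$ from $R,\xi,\eta,\pi,\rho,g,u$. Let $I=I(\psi)$. For $\phi,\phi'\supseteq\psi$ put $A=I(\phi)\setminus I$ and $A'=I(\phi')\setminus I$. For $I'\subseteq I$ define
\[
Q(I')=1+\xi(I')+\xi(A)+\xi(A')+2\pi(\phi)+2\pi(\phi')+\eta(A)\eta(A').
\]
We first show that
\begin{align}
g(\phi)g(\phi')\,p^{|I\cap R|}&\le Q(I),\label{Q1}\\
1&\le Q(I\setminus\{x\})\qquad\text{for every }x\in I\cap R.\label{Q2}
\end{align}
For \eqref{Q1}, suppose first that one of the transversals, say $\phi$, is spoiled. Then the left side is $0$. By \eqref{spoiled} we have $\xi(I)+\xi(A)+2\pi(\phi)\ge0$. Moreover $\xi(A')+2\pi(\phi')\ge-1$, whether or not $\phi'$ is spoiled. Hence $Q(I)\ge0$. Now suppose that neither is spoiled. If $I\cap R=\{x\}$, then $\xi(A)=\xi(A')=0$ and the left side is $p(1+\xi(x))^2$. This equals $1+\xi(x)$, because $1+\xi(x)\in\{0,1/p\}$. If $I\cap R=\emptyset$, the left side is $(1+\xi(A))(1+\xi(A'))$, and we use $|\xi|\le\eta$.

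For \eqref{Q2}, either $\phi$ is spoiled or $x$ is its only edge in $R$. In both cases $\xi(I\setminus\{x\})+\xi(A)+2\pi(\phi)\ge0$. In the same way $\xi(A')+2\pi(\phi')\ge0$.

By \eqref{mean}, every fixed $I'\subseteq I$ satisfies
\[
\E_iQ(I')\le(1+2\rho(\phi))(1+2\rho(\phi'))+\E_i[\eta(A)\eta(A')].
\]
Multiply by $p^{-f_{i-1}(\psi)}u(\phi)u(\phi')$ and sum over all $\phi,\phi'\supseteq\psi$. The right side becomes $Y_{i-1}(\psi)+\E_i\Delta_i$, where
\[
\Delta_i=p^{-f_{i-1}(\psi)}\Big(\sum_{y\in X\setminus I}\eta_i(y)Z_i(\psi\cup y)\Big)^2 .
\]
With $I'=I$, inequality \eqref{Q1} gives $\E_iY_i(\psi)\le Y_{i-1}(\psi)+\E_i\Delta_i$. Next take $I'=I\setminus\{x\}$ for some $x\in I$. We use \eqref{Q2} when $x\in R$, and \eqref{Q1} together with $Q(I')=Q(I)$ when $x\notin R$. This gives
\[
\E_i\big[\one_{x\notin R}\,Y_i(\psi)+\one_{x\in R}\,G_i(\psi)\big]\le Y_{i-1}(\psi)+\E_i\Delta_i .
\]
Sum the first inequality over all rounds, and the second over the rounds at whose start $x$ is free. We obtain $\Gamma(\psi)\le Y_0(\psi)+\E\sum_i\Delta_i$, and $Y_0(\psi)=p^{-|I|}N^{-2|\psi|}$.

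If $y\notin I$, $\eta_i(y)>0$ and $\psi\cup y$ is a tuple, then $f_{i-1}(\psi\cup y)\ge f_{i-1}(\psi)+1$. So by the Cauchy-Schwarz inequality and $\eta_i(X)\le2r$,
\[
\Delta_i\le2rp\sum_{y\in X\setminus I}\eta_i(y)G_i(\psi\cup y).
\]
As $rp=a$, the claim follows from \eqref{stopped}.
\end{proof}

Let $\Gamma_s=N^s\max\{\Gamma(\psi):|\psi|=s\}$, with $\Gamma_s=0$ for $s>h$.

\begin{claim}\label{moments}
We have $\Gamma_s\le2p^{-1}N^{-2}\theta^{s-2}$ for all $s\ge2$, and $\Gamma_1\le2/N$.
\end{claim}

\begin{proof}
Let $|\psi|=s$. An edge of $H$ with $j\in\{1,2\}$ endpoints not represented in $\psi$ corresponds to $N^j$ edges $y$ for which $\psi\cup y$ is a tuple, and these tuples have size $s+j$. So Claim~\ref{recursion} gives
\[
\Gamma_s\le N^{-s}\max_{|\psi|=s}p^{-|I(\psi)|}+4a\ell\max\{\Gamma_{s+1},\Gamma_{s+2}\}.
\]
For $s\ge2$ the first term is at most $p^{-1}N^{-2}\theta^{s-2}$ by \eqref{density}. Since $8a\ell\theta\le1$, the first bound follows by downward induction on $s$. Finally, $m\ge1$ gives $\Gamma_1\le N^{-1}+8a\ell p^{-1}N^{-2}\le(1+8a\ell\theta)/N\le2/N$.
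\end{proof}

\begin{claim}\label{first}
We have $\E\sum_\phi w_T(\phi)\ge k/2$.
\end{claim}

\begin{proof}
By \eqref{spoiled}, we always have $g_i(\phi)\ge1+\xi_i(I(\phi))-3\pi_i(\phi)$. Hence
\[
\E_iw_i(\phi)\ge u_i(\phi)(1-3\rho_i(\phi))=w_{i-1}(\phi)-5u_i(\phi)\rho_i(\phi).
\]
The initial weights sum to $k$, so $\E\sum_\phi w_T(\phi)\ge k-5\Lambda$, where
\[
\Lambda=\E\sum_i\sum_\phi u_i(\phi)\pi_i(\phi)=\E\sum_i\sum_{\{x,y\}\subseteq X}\eta_i(x)\eta_i(y)Z_i(x\cup y).
\]
We bound $\Lambda$ by the Cauchy-Schwarz inequality. First,
\[
\sum_i\sum_{\{x,y\}}\eta_i(x)\eta_i(y)\le2r^2T=2rk\ell N^2 .
\]
Second, let $x,y\in R_i$ be distinct. Both were free at the start of round $i$, so $Z_i(x\cup y)^2\le p^2G_i(x\cup y)$. Also $\eta_i(x)\eta_i(y)\le\kappa(\eta_i(x)+\eta_i(y))$; when $a=1$ this holds because one of the two edges is Breaker's. By \eqref{stopped},
\[
\E\sum_i\sum_{\{x,y\}}\eta_i(x)\eta_i(y)Z_i(x\cup y)^2\le2\kappa p^2\sum_{x\ne y}\Gamma(x\cup y),
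\]
where the last sum runs over ordered pairs. If $x\cup y$ is a tuple, then $x$ and $y$ correspond to two distinct edges of $H$, which span $s\in\{3,4\}$ vertices. Each ordered pair of such edges accounts for $kN^s$ pairs $(x,y)$. By Claim~\ref{moments}, the right side is therefore at most
\[
2\kappa p^2k\ell^2\max\{\Gamma_3,\Gamma_4\}\le4\kappa pk\ell^2N^{-2}\theta .
\]
Multiplying the two bounds and using \eqref{theta}, we get $\Lambda^2\le8a\kappa\ell^3\theta k^2\le k^2/100$.
\end{proof}

Let $\nu$ be the largest number of disjoint copies of $H$ that Maker owns in any outcome of this random play. In every outcome, the vertex set $S$ of a maximal family of her disjoint copies has size at most $h\nu$, and it meets every $\phi$ with $w_T(\phi)>0$. Therefore
\[
\sum_\phi w_T(\phi)\le\sum_{z\in S}Y_T(\{z\})^{1/2}\le\Big(h\nu\sum_zY_T(\{z\})\Big)^{1/2},
\]
where the last sum runs over all $khN$ vertices. Taking expectations and using Jensen's inequality and Claims~\ref{moments} and~\ref{first}, we obtain $k^2/4\le h\nu\cdot khN\cdot2N^{-2}$. Hence $\nu\ge kN/(8h^2)$.
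\end{proof}

\section{From packings to factors}\label{factor}

We now show that covering the last vertices costs only $o(n)$ rounds.

\begin{proposition}\label{transfer}
Let $\delta=1/(200h^2)$ and $h\mid n$. If $(N,T,t)$ is achievable and $\max\{a+b,N,T\}\le n^\delta$, then
\[
\tau_{H,n}(a:b)\le\frac{T}{th}\,n+o(n),
\]
where the error term depends only on $H$ and $n$.
\end{proposition}

\begin{proof}
Let $n$ be large and put $K=\lceil n^{1/(50h)}\rceil$. Let $N_0$ be a multiple of $2h$ with $n^{2h\delta}/2\le N_0\le n^{2h\delta}$. Then $a+b$, $N$, $T$ and $N_0^2$ are all at most $K$. Moreover $a+b<c_{2h}N_0^{1/(h+1)}$, so by Theorem~\ref{LNthm} Maker can claim a $K_{2h}$-factor, and hence an $H$-factor, on any clean set of $N_0$ vertices.

\medskip
\textbf{Maker's strategy.} Maker keeps a family of disjoint copies of $H$ in her graph. Let $U$ be the set of vertices they do not cover. The \emph{degree} of a vertex is the number of edges at it claimed by either player. She plays in phases of two kinds, each beginning right before one of her moves.
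\begin{itemize}
\item In a \emph{bulk phase} she picks a clean set of $N$ vertices in $U$, claims $t$ disjoint copies of $H$ there within $T$ moves, and adds them to her family.
\item In a \emph{cleaning phase} she picks a vertex $x\in U$ of maximum degree and a clean set of $N_0$ vertices in $U$ containing $x$. She claims an $H$-factor of this set, and adds only the copy containing $x$ to her family.
\end{itemize}
Each phase lasts at most $K$ rounds. The strategy has three stages.

\medskip
\textbf{Stage I.} As long as $|U|>n^{1/3}$, Maker plays phases, making every $(K^2+1)$st one a cleaning phase and all others bulk phases.

\medskip
\textbf{Stage II.} She plays cleaning phases until $|U|$ is divisible by $2hK^5$.

\medskip
\textbf{Stage III.} She partitions $U$ into $K^5$ clean sets of equal size. She visits these sets cyclically, one per move and skipping those that are finished, and claims a $K_{2h}$-factor in each.

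\medskip
We check that she can follow this strategy. As $|U|$ is always divisible by $h$, Stage II has fewer than $2K^5$ phases, and so $|U|\ge n^{1/3}/2$ until Stage III begins. At most $2K^4$ edges are claimed before the start of the first cleaning phase, or between the starts of two consecutive ones, or between the start of the last one and Stage III. By Lemma~\ref{box}, at the start of each phase and of Stage III every vertex of $U$ has degree at most $4K^4(1+\ln n)<K^5$. Since $|U|>K^6$, the clean sets needed in Stages I and II can be chosen greedily.

The partition in Stage III exists by Theorem~\ref{HSthm}. Its classes have a common size $u$, which is divisible by $2h$ and satisfies $u=\Omega(n^{0.3})$, since $h\ge3$. In each class Maker faces a bias of at most $(a+b)K^5\le K^6=O(n^{0.12/h})=o(u^{1/(h+1)})$. So she wins there by Theorem~\ref{LNthm} and the remark following it.

Each bulk phase covers $th$ new vertices, so the bulk phases last at most $Tn/(th)$ rounds in total. The cleaning phases last at most $K(n/K^2+2K^5)=o(n)$ rounds, and Stage III lasts at most $|U|^2\le n^{2/3}$ rounds.
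\end{proof}

\section{The $(1:b)$ $H$-factor game}\label{oneb}

The lower bounds in Theorems~\ref{biased} and~\ref{whole} follow from a statement that holds on every board and for every bias.

\begin{proposition}\label{breaker2}
There is $c=c(H)>0$ such that, for all $b$ and $n$, Breaker has a strategy in the $(1:b)$ game on $K_n$ with the following property. For every $T$, after $T$ rounds Maker owns at most $T/(cb^{m_2(H)-1})$ vertex-disjoint copies of $H$.
\end{proposition}

We first deduce the two theorems.

\begin{proof}[Proof of Theorems~\ref{biased} and~\ref{whole}]
Both lower bounds are immediate from Proposition~\ref{breaker2}. Let $m=m_2(H)$, and let $N=O(b^m)$ be as in Proposition~\ref{packing} with $a=1$.

For Theorem~\ref{biased} take $k=1$ and $\eps=\delta/(3m)$, with $\delta$ as in Proposition~\ref{transfer}. For large $n$ and $b\le n^\eps$, that proposition applies to the resulting triple. By \eqref{ratio} it gives $\tau_{H,n}(1:b)\le401h^9(b+1)^{m-1}n+o(n)$.

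For Theorem~\ref{whole} choose $\eps$ so small that $b\le n/4$ and $hN\le n/4$. After Breaker's first move there is a clean set of at least $3n/4$ vertices. Maker applies Proposition~\ref{packing} there with $k=\lfloor3n/(4hN)\rfloor\ge n/(2hN)$. She obtains at least $n/(16h^3)$ disjoint copies within $ke(H)N^2/(b+1)=O(b^{m-1}n)$ rounds.
\end{proof}

As in~\cite{BL}, Breaker uses half of his bias to block immediate threats, and the other half to keep the number of new threats small. We bound that number by a recursion over rooted subgraphs, in the spirit of Kim and Vu~\cite{KV}. A rooted count is monitored only once Maker has connected its roots, and this is what makes the bound independent of $n$.

\begin{proof}[Proof of Proposition~\ref{breaker2}]
Maker owns at most $T$ disjoint copies after $T$ rounds. So by decreasing $c$ we may assume that $b$ is large in terms of $H$.

Let $m=m_2(H)>1$. Let $F\subseteq H$ attain the maximum in the definition of $m_2(H)$ with as few vertices as possible, and put $v=v(F)$. Then $e(F)=1+m(v-2)$, and
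\begin{equation}\label{strict}
e(F[Q])<1+m(|Q|-2)\qquad\text{for all }Q\subsetneq V(F)\text{ with }|Q|\ge3 .
\end{equation}
Moreover, $F-f$ is connected for every edge $f$. Indeed, if some cut of $F$ had at most one edge, then \eqref{density} would give $e(F)\le\max\{3+m(v-4),\,2+m(v-3)\}<1+m(v-2)$.

Define $C_1=1$ and $C_j=14e(F)C_{j-1}^2$ for $j\ge2$, and let $C^*=C_{v+e(F)}$. Put
\[
\eps=\frac1{8e(F)^2C^*},\qquad D=\lceil\eps b^{m-1}\rceil,\qquad N=Db,\qquad L=\lceil\ln^2b\rceil .
\]
Then $\eps b^m\le N\le2\eps b^m$.

\medskip
\textbf{Patterns.} A \emph{pattern} is a pair $(J,R)$, where $J\subseteq F$ and $R\subseteq V(J)$ is a nonempty independent set of $J$ that meets every component of $J$. Its \emph{size} is $v(J)+e(J)$. Define
\[
\mu(J,R)=\max_{R\subseteq Q\subseteq V(J)}L^{|Q\setminus R|}\,N^{v(J)-|Q|}\,b^{\,e(J[Q])-e(J)} .
\]
A pattern is \emph{tight} if $J$ is connected, has an edge, and $(J-g,R)$ is a pattern for every edge $g$ of $J$.

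\medskip
\textbf{Recorded embeddings and accounts.} After each move of Maker some vertices may be declared \emph{bad}, and they stay bad. An injection of $V(J)$ into $V(K_n)$ is a \emph{recorded embedding} of $J$ if it maps all edges of $J$ to edges of Maker, and no vertex of its image was bad right before she claimed the last of these edges. If $J$ has no edges, every injection is recorded. The restriction of a recorded embedding to a subgraph is again recorded. For an injection $\psi:R\to V(K_n)$, let $\rec(J,\psi)$ be the current number of recorded embeddings of $J$ that extend $\psi$.

An \emph{account} is a quadruple $\alpha=(J,R,g,\psi)$, where $(J,R)$ is a tight pattern, $g$ is an edge of $J$, and $\psi:R\to V(K_n)$ is an injection. If the pattern has size $j$, the \emph{unit} of $\alpha$ is $\sigma_\alpha=2C_{j-1}\mu(J,R)/L$. We define two quantities.
\begin{itemize}
\item For a free edge $y$, let $c_\alpha(y)$ be the number of recorded embeddings of $J-g$ that extend $\psi$ and map $g$ onto $y$, divided by $\sigma_\alpha$.
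\item The \emph{income} of $\alpha$ is the number of recorded embeddings of $J$ that extend $\psi$ and in which the image of $g$ was claimed last, divided by $\sigma_\alpha$.
\end{itemize}
When Maker claims $y$, the income grows by at most $c_\alpha(y)$. An account is \emph{open} if its income is positive, and \emph{full} if its income exceeds $5L+1$.

A vertex is declared bad when its degree in Maker's graph reaches $D$, or when it lies in $\psi(R)$ for a full account $(J,R,g,\psi)$. In particular, every vertex lies in at most $D$ recorded edges.

\begin{claim}\label{counts}
However the players play, the following hold at all times.
\begin{enumerate}
\item[(i)] If $(J,R)$ is a pattern of size $j$, then $\rec(J,\psi)\le C_j\mu(J,R)$ for every injection $\psi:R\to V(K_n)$.
\item[(ii)] If $\alpha=(J,R,g,\psi)$ is an account, then $c_\alpha(y)\le1$ for every free edge $y$, and $\rec(J-g,\psi)\le\sigma_\alpha bL/2$.
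\end{enumerate}
\end{claim}

\begin{proof}
We use induction on the size $j$ of $(J,R)$. The case $j=1$ is trivial. For $j>1$ there are three cases.

\emph{Case 1. $J$ is disconnected.} Split it into two vertex-disjoint patterns. The function $\mu$ is multiplicative over this splitting and the number of recorded embeddings is submultiplicative. So (i) follows from $C_{j-1}^2\le C_j$.

\emph{Case 2. $J$ is connected but the pattern is not tight.} Then there is an edge $g=uw$ such that $J-g$ has two components $J_1$ and $J_2$, with $R\cup\{u\}\subseteq V(J_1)$ and $w\in V(J_2)$. A recorded embedding of $J$ is determined by a recorded embedding of $J_1$, a recorded edge at the image of $u$, and a recorded embedding of $J_2$ with a given image of $w$. Thus
\[
\rec(J,\psi)\le C_{j-1}^2\,\mu(J_1,R)\,D\,\mu(J_2,\{w\}).
\]
In the definition of $\mu(J_2,\{w\})$, the ratio of a term with $|Q|=s\ge2$ to the term with $Q=\{w\}$ is, by \eqref{density}, at most
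\[
(L/N)^{s-1}b^{1+m(s-2)}\le(L/\eps)^{s-1}b^{1-m}\le1 .
\]
Hence $D\mu(J_2,\{w\})=N^{v(J_2)}b^{-e(J_2)-1}$. The product of this with $\mu(J_1,R)$ is one of the terms in the definition of $\mu(J,R)$, which proves (i).

\emph{Case 3. The pattern is tight.} Let $\alpha=(J,R,g,\psi)$. The definition of $\mu$ gives $\mu(J-g,R)\le b\,\mu(J,R)$, so the second part of (ii) follows by induction. Let $J'$ be obtained from $J$ by deleting all edges inside $R\cup g$. Then $(J',R\cup g)$ is a pattern of smaller size. Since $g\not\subseteq R$, it satisfies $\mu(J',R\cup g)\le\mu(J,R)/L$. There are at most two ways to extend $\psi$ to $R\cup g$ so that $g$ is mapped onto $y$. By induction, $\sigma_\alpha c_\alpha(y)\le2C_{j-1}\mu(J,R)/L=\sigma_\alpha$, which completes (ii).

The income of $\alpha$ therefore grows by at most $1$ per move. Once $\alpha$ is full, no further embedding of $J$ extending $\psi$ is recorded. So the income never exceeds $5L+2\le7L$. Summing over $g$ gives $\rec(J,\psi)\le14e(J)C_{j-1}\mu(J,R)\le C_j\mu(J,R)$.
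\end{proof}

\textbf{Breaker's strategy.} A \emph{threat} is a free edge $y$ such that, for some edge $f$ of $F$, some recorded embedding of $F-f$ maps $f$ onto $y$. Let $b'=\lfloor b/2\rfloor$. In every move Breaker does the following, and then claims any remaining edges arbitrarily.
\begin{enumerate}
\item[(B1)] He claims all threats.
\item[(B2)] He claims $b'$ free edges $y$ with the largest values of $W(y)=\sum_{\alpha\text{ open}}\omega_\alpha c_\alpha(y)$, where
\[
\omega_\alpha=\exp\Big(\frac{m_\alpha-2k_\alpha/b'}{5}\Big).
\]
\end{enumerate}
Here $m_\alpha$ is the income that $\alpha$ has received after the move that opened it. The number $k_\alpha$ is the sum of $c_\alpha(y)$ over the edges $y$ claimed under (B2) since that move, each evaluated at the time it was claimed. If the free edges run out, the game is over and there is nothing more to prove.

\begin{claim}\label{threats}
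At the start of each of Breaker's moves there are at most $b/2$ threats. In particular, he can follow the strategy.
\end{claim}

\begin{proof}
By induction, all earlier threats have been claimed. So every threat comes from a recorded embedding of some $F-f$ that maps some edge $g\ne f$ onto Maker's last edge. Let $J=F-f-g$. As $F-f$ is connected, $(J,g)$ is a pattern. By Claim~\ref{counts}(i), there are at most $2e(F)^2C^*\max_{f,g}\mu(J,g)$ threats. By the choice of $\eps$, it suffices to show that $\mu(J,g)\le2\eps b$.

The term with $Q=g$ is $N^{v-2}b^{2-e(F)}\le(2\eps)^{v-2}b\le2\eps b$. The term with $Q=V(F)$ is $L^{v-2}=o(b)$. For any other $Q$ we have $e(J[Q])\le e(F[Q])-1$. Since $N\le b^m$, the corresponding term is at most
\[
L^v\,b^{\,m(v-|Q|)+e(F[Q])+1-e(F)}=L^v\,b^{\,e(F[Q])-m(|Q|-2)},
\]
which is $o(b)$ by \eqref{strict}.
\end{proof}

\begin{claim}\label{fewbad}
After $T$ rounds there are at most $3T/D$ bad vertices.
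\end{claim}

\begin{proof}
At most $2T/D$ vertices have degree at least $D$ in Maker's graph. So it suffices to show that at most $T/(vD)$ accounts are full.

Consider a round in which Breaker claims $y_1,\dots,y_{b'}$ under (B2) and Maker then claims $x$. For an account $\alpha$ that is open at the start of the round, let $u_\alpha=c_\alpha(x)$ and $s_\alpha=\frac1{b'}\sum_ic_\alpha(y_i)$. Both lie in $[0,1]$ by Claim~\ref{counts}(ii). Using $\exp(z)\le1+z+z^2$ for $|z|\le1$, we see that in this round $\omega_\alpha$ is multiplied by at most
\[
\exp\Big(\frac{u_\alpha-2s_\alpha}5\Big)\le1+\frac{u_\alpha-2s_\alpha}5+\frac{u_\alpha+4s_\alpha}{25}=1+\frac6{25}(u_\alpha-s_\alpha).
\]
By (B2), $\sum_\alpha\omega_\alpha(u_\alpha-s_\alpha)=W(x)-\frac1{b'}\sum_iW(y_i)\le0$. So the total weight of these accounts does not increase. A newly opened account has weight $1$. Hence $\sum_{\alpha\text{ open}}\omega_\alpha$ is always at most the number of open accounts.

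Every open account $(J,R,g,\psi)$ has a recorded embedding of the connected graph $J$ extending $\psi$. Following a spanning tree of $J$, we see that $J$ has at most $2TD^{v-2}$ recorded embeddings. So there are $O(TD^{v-2})$ open accounts, where the implicit constant depends only on $F$.

Each recorded embedding of $J-g$ contributes to $k_\alpha$ at most once. By Claim~\ref{counts}(ii), we therefore always have $k_\alpha\le bL/2\le2b'L$. A full account has $m_\alpha>5L$, and so $\omega_\alpha\ge\exp(L/5)$. The number of full accounts is thus $O(TD^{v-2}\exp(-L/5))$. This is at most $T/(vD)$, because $L\ge\ln^2b$ and $b$ is large.
\end{proof}

No embedding of $F$ is ever recorded, since its last edge would have been a threat at Breaker's preceding move. So every copy of $H$ in Maker's graph contains a bad vertex. By Claim~\ref{fewbad}, she owns at most $3T/D\le3T/(\eps b^{m-1})$ disjoint copies.
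\end{proof}

\section{The $(a:b)$ $H$-factor game}\label{ab}

The constant in Proposition~\ref{breaker2} is far too small to be useful when $b$ is fixed and $H$ is large. In that range we use a second strategy for Breaker, whose constant is absolute.

\begin{proposition}\label{breaker1}
For all $a$, $b$ and $n$, Breaker has a strategy in the $(a:b)$ game on $K_n$ with the following property. For every $T$, after $T$ rounds Maker owns at most $64a(b+1)^{1-m_1(H)/a}\,T$ vertex-disjoint copies of $H$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{general} and Corollary~\ref{unbiased}]
By Proposition~\ref{transfer}, every achievable triple $(N,T,t)$ satisfies
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac{\tau_{H,n}(a:b)}n\le\frac T{th}.
\end{equation}
Proposition~\ref{packing} and \eqref{ratio} now give both upper bounds for the limit superior. Whenever $\tau_{H,N}(a:b)$ is finite, the triple $(N,\tau_{H,N}(a:b),N/h)$ is achievable. So by \eqref{limsup} the limit superior is at most $\tau_{H,N}(a:b)/N$ for every multiple $N$ of $h$, and hence the limit exists. The lower bound follows from Proposition~\ref{breaker1}, since a factor has $n/h$ copies. For the corollary, use $m_2(H)-1\le m_1(H)$ and $m_1(K_q)=q/2$.
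\end{proof}

The next proof adapts the potential of Erd\H os and Selfridge~\cite{ES}, in Beck's biased form~\cite{Beck82}, to a family of sets that grows during the game.

\begin{proof}[Proof of Proposition~\ref{breaker1}]
Let $F\subseteq H$ be a connected subgraph with $e(F)/(v(F)-1)=m_1(H)$. Such a subgraph exists, because the $1$-density of a graph is at most that of one of its components. Put
\[
v=v(F),\qquad\beta=(b+1)^{1/a},\qquad\lambda=\beta^{m_1(H)-1}/4 .
\]

A \emph{piece} is an injection $\phi:S\to V(K_n)$, with $\emptyset\ne S\subseteq V(F)$, such that Breaker owns no edge of $\phi(F[S])$ and Maker's edges in $\phi(F[S])$ form a connected graph on $\phi(S)$. The piece is \emph{trivial} if $|S|=1$. During the game Breaker puts \emph{marks} on vertices, possibly several on the same vertex. If Maker owns $j$ edges of $\phi(F[S])$ and $\phi(S)$ carries $z$ marks in total, then the \emph{weight} of the piece is
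\[
\lambda^{-(|S|-1)}\,\beta^{\,j-(|S|-1)}\,2^{-z}.
\]
Let $\Phi$ be the total weight of the nontrivial pieces; initially $\Phi=0$. The \emph{load} of a vertex is the total weight of the nontrivial pieces whose image contains it. For a free edge $y$, let $W(y)$ be the total weight of the pieces $\phi$ for which $y$ is an edge of $\phi(F[S])$.

\medskip
\textbf{Breaker's strategy.} In each of his steps Breaker claims a free edge $y$ with $W(y)$ maximal. After each step of Maker, as long as some vertex has load greater than $v$, he puts a mark on such a vertex.

\medskip
Each mark decreases $\Phi$ by more than $v/2$. So the marking terminates, and all loads are at most $v$ before every step of Maker. There are $v$ trivial pieces at each vertex. Hence, before every step of Maker, the pieces through any given vertex have total weight at most $2v$.

Suppose that Maker claims an edge $xx'$. An existing piece in which this edge was free has its weight multiplied by $\beta$. A newly created piece is the union of a piece through $x$ and a piece through $x'$, and its weight is $\lambda^{-1}$ times the product of their weights. So the pieces created in one step have total weight at most $4v^2/\lambda$.

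Consider one round, and let $W^*$ be the maximum of $W$ right after Breaker's move. The values of $W$ do not increase during his move, so that move decreases $\Phi$ by at least $bW^*$. In Maker's $i$th step, the pieces that existed before her move gain at most $(\beta-1)\beta^{i-1}W^*$. Over her $a$ steps they gain at most $(\beta^a-1)W^*=bW^*$. A piece created during her move contributes at most $\beta^{a-1}$ times its initial weight to the growth of $\Phi$ in this round. So, apart from the decreases caused by marks, $\Phi$ grows by at most $4av^2\beta^{a-1}/\lambda$ per round. As $\Phi\ge0$, the number of marks after $T$ rounds is at most
\[
\frac{8av\beta^{a-1}}{\lambda}\,T=32av\,\beta^{a-m_1(H)}\,T .
\]

A copy of $F$ in Maker's graph that carries $z$ marks is a piece of weight
\[
\lambda^{1-v}\beta^{e(F)-v+1}2^{-z}=4^{v-1}2^{-z}.
\]
This weight is at most the load of any of its vertices, and hence at most $v\le2^{v-1}$. So every such copy carries at least $v-1\ge v/2$ marks. It follows that Maker owns at most $64a\beta^{a-m_1(H)}T$ disjoint copies of $F$, and hence of $H$.
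\end{proof}

\section{Fair games}\label{aa}

\begin{proof}[Proof of Theorem~\ref{fair}]
We have $m_1(H)\ge d^3/(d^2+d-1)\ge d-1$ and $h\le2d^2$, so the lower bound follows from Theorem~\ref{general}.

For the upper bound we use Gebauer's idea~\cite{Ge} of joining a vertex to $a$ others in a single move. Let $s=\lceil d/a\rceil$ and $M=d^2(a+1)^s$. Maker moves first on a sufficiently large complete graph, and fixes a set $A_0$ of $M$ vertices.

\medskip
\textbf{Maker's strategy} has $s$ phases. Right before her first move of phase $i$, she picks a set $S_i$ of $a$ vertices outside $A_0$ that are not incident with any claimed edge. In each move of this phase she takes a vertex of $A_{i-1}$ whose $a$ edges to $S_i$ are all free, and claims these edges. The phase ends after $|A_{i-1}|/(a+1)$ moves, and $A_i$ is the set of vertices she has taken in it.

\medskip
Her move and Breaker's reply together make at most $a+1$ vertices of $A_{i-1}$ unavailable, so she can complete each phase. In the end, the $d^2$ vertices of $A_s$ are joined to all $as\ge d$ vertices of $S_1\cup\dots\cup S_s$. She has used $\sum_{i=1}^sM/(a+1)^i\le M$ moves. By \eqref{limsup},
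\[
\gamma_H(a:a)\le\frac{M}{d^2+d}\le(a+1)^{d/a+1}.
\]
The last assertion of the theorem follows because $(a+1)^{1/a}<2$ for $a\ge2$.
\end{proof}

\section{Concluding remarks and open problems}

\textbf{Fair games.} For fixed $a\ge2$, Theorem~\ref{general} places $\gamma_H(a:a)$ between $(a+1)^{m_1(H)/a}$ and $2^{m_1(H)}$, up to factors polynomial in $v(H)$. We have not determined the exponential rate for every $H$ in this case. The strategy in Section~\ref{aa}, which attains the lower rate, uses that many vertices of $H$ have the same neighbourhood. Is the upper rate attained by some graphs without such structure?

\medskip
\textbf{Large sparse graphs.} Corollary~\ref{unbiased} determines $\log\gamma_H(1:1)$ asymptotically when $m_1(H)/\log v(H)\to\infty$, but says little when $v(H)$ is exponential in the density. Is $\gamma_H(1:1)=2^{d/2+o(d)}$ for all $d$-regular graphs $H$ with $m_1(H)=d/2+o(d)$, whatever their order?

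\medskip
\textbf{Larger biases.} By~\cite{LN}, for $q\ge4$ Maker can claim a $K_q$-factor up to a bias of order $n^{2/(q+2)}$. Does the duration remain $\Theta(b^{(q-1)/2}n)$ throughout this range, or does covering the vertices that Breaker attacks eventually dominate it?

\medskip
\textbf{Strong games.} In~\cite{CM,FH}, explicit strategies for the first player in strong games are derived from strategies of Maker that waste at most a few moves. By Theorem~\ref{general}, no such strategy exists for $H$-factors once $m_1(H)$ is large compared with $a\log v(H)$. Finding an explicit winning strategy in the strong $H$-factor game for such graphs seems to require a different approach.

\begin{thebibliography}{99}

\bibitem{ABKNP}
P.~Allen, J.~B\"ottcher, Y.~Kohayakawa, H.~Naves and Y.~Person, Making spanning graphs, arXiv:1711.05311.

\bibitem{Beck82}
J.~Beck, Remarks on positional games I, {\em Acta Mathematica Academiae Scientiarum Hungaricae} 40 (1982), 65--71.

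\bibitem{Beckbook}
J.~Beck, {\bf Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{BL}
M.~Bednarska and T.~\L uczak, Biased positional games for which random strategies are nearly optimal, {\em Combinatorica} 20 (2000), 477--488.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H os, Biased positional games, {\em Annals of Discrete Mathematics} 2 (1978), 221--229.

\bibitem{CM}
D.~Clemens and M.~Mikala\v{c}ki, How fast can Maker win in fair biased games?, arXiv:1602.02495.

\bibitem{Dv}
V.~Dvo\v{r}\'ak, Waiter-Client clique-factor game, arXiv:2202.00413.

\bibitem{ES}
P.~Erd\H os and J.~L.~Selfridge, On a combinatorial game, {\em Journal of Combinatorial Theory Series A} 14 (1973), 298--301.

\bibitem{EGNS}
A.~Espuny D\'iaz, F.~Garbe, T.~Naia and Z.~Smith, Graph factors and powers of Hamilton cycles in the budget-constrained random graph process, arXiv:2502.20870.

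\bibitem{FK}
O.~N.~Feldheim and M.~Krivelevich, Winning fast in sparse graph construction games, {\em Combinatorics, Probability and Computing} 17 (2008), 781--791.

\bibitem{FH}
A.~Ferber and D.~Hefetz, Winning strong games through fast strategies for weak games, {\em The Electronic Journal of Combinatorics} 18(1) (2011), P144.

\bibitem{FHK}
A.~Ferber, D.~Hefetz and M.~Krivelevich, Fast embedding of spanning trees in biased Maker-Breaker games, {\em European Journal of Combinatorics} 33 (2012), 1086--1099.

\bibitem{Ge}
H.~Gebauer, A strategy for Maker in the clique game which helps to tackle some open problems by Beck, arXiv:0909.4362.

\bibitem{HSz}
A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H os, in: {\em Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{HKSS09}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, Fast winning strategies in Maker-Breaker games, {\em Journal of Combinatorial Theory Series B} 99 (2009), 39--47.

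\bibitem{HKSSBook}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, {\bf Positional Games}, Oberwolfach Seminars 44, Birkh\"auser, 2014.

\bibitem{KV}
J.~H.~Kim and V.~H.~Vu, Concentration of multivariate polynomials and its applications, {\em Combinatorica} 20 (2000), 417--434.

\bibitem{LN}
A.~Liebenau and R.~Nenadov, The threshold bias of the clique-factor game, {\em Journal of Combinatorial Theory Series B} 152 (2022), 221--247; arXiv:2002.02578.

\bibitem{MS}
M.~Mikala\v{c}ki and M.~Stojakovi\'c, Fast strategies in biased Maker-Breaker games, arXiv:1602.04985.

\end{thebibliography}
\end{document}
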